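\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for the split-step scheme]{On the large-data scattering of the split-step scheme for defocusing Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time dynamics of the Lie--Trotter scheme
\[
u_{n+1}=e^{i\tau\Delta}\big(e^{-i\tau|u_n|^\sigma}u_n\big),\qquad u_0\in L^2,
\]
with no frequency filter. On $\R^3$ we prove that every radial solution scatters, for every step $\tau>0$ and every power $\sigma\geq4/3$, and that there are no breathers, radial or not. For the mass-critical power the spacetime bound depends on the mass alone. The proof combines a compactness argument, the scattering theory of the mass-critical equation, and a Morawetz inequality which is exact for the scheme.

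We also prove, in all dimensions and without symmetry, that the mass-critical scheme converges for every datum in $L^2$, uniformly over all positive times.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

This paper concerns the standard time discretization of the defocusing initial-value problem
\begin{equation}\label{NLS}
(i\partial_t+\Delta)u=|u|^\sigma u,\qquad u(0)=\phi\in L^2(\R^d).
\end{equation}
Given a step $\tau>0$, the split-step (or Lie--Trotter) scheme alternates the exact flows of the two parts of the equation:
\begin{equation}\label{scheme}
u_{n+1}=e^{i\tau\Delta}\big(e^{-i\tau|u_n|^\sigma}u_n\big),\qquad u_0=\phi.
\end{equation}
This is an invertible map of $L^2(\R^d)$ which preserves the mass $\|u_n\|_2^2$. It does not preserve the energy, and in the periodic setting it has instabilities that \eqref{NLS} does not have, see Weideman--Herbst \cite{WeHe}.

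For smooth data and bounded times, the convergence of splitting schemes as $\tau\to0$ was proved by Besse--Bid\'egaray--Descombes \cite{BBD} and Lubich \cite{Lu}. At lower regularity one would like to use Strichartz estimates, but these fail in discrete time. The usual remedy, in the spirit of Ignat--Zuazua \cite{IgZu}, is to remove the frequencies above $\tau^{-1/2}$ at each step. For such filtered schemes, Ignat \cite{Ig} treated data in $H^2$ and Choi--Koh \cite{ChKo} data in $H^1$.

The two results closest to ours also concern filtered schemes. Carles--Su \cite{CaSu} obtained error estimates which are uniform in time, for energy-subcritical powers $\sigma\geq4/d$, data in $H^1$ with finite variance, and small steps. Choi--Kim--Koh \cite{CKK} proved convergence on bounded time intervals for data in $L^2$ when $\sigma<4/d$; they point out that the convergence of \eqref{scheme} itself for rough data is an open question.

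We work with the unfiltered scheme and assume only that the mass is finite. Our main theorem places no restriction on the size of the data or of the step.

\begin{theorem}\label{Main1}
Assume $d=3$, $\sigma\geq4/3$, $\tau>0$, and let $(u_n)_{n\in\Z}$ be the solution of \eqref{scheme}.

(a) (Scattering) If $\phi\in L^2(\R^3)$ is radial then, with $\gamma=2/\sigma-3/2$,
\begin{equation}\label{mainbound}
\tau^\gamma\sum_{n\in\Z}\int_{\R^3}\min\big(|u_n|^2,\tau^{4/(3\sigma)}|u_n|^{10/3}\big)\,dx\leq C_\sigma(\tau^\gamma\|\phi\|_2^2),
\end{equation}
where $C_\sigma:[0,\infty)\to[0,\infty)$ is a nondecreasing function. Moreover there are $\phi^\tau_\pm\in L^2(\R^3)$ such that
\begin{equation}\label{scat}
\lim_{n\to\pm\infty}\|u_n-e^{in\tau\Delta}\phi^\tau_\pm\|_2=0.
\end{equation}

(b) (No breathers) If $\phi\in L^2(\R^3)$, not necessarily radial, and $\{u_n:n\in\Z\}$ is precompact in $L^2$, then $\phi=0$.
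\end{theorem}

The range of $\sigma$ includes the cubic, the quintic, and all energy-supercritical nonlinearities. For the mass-critical power $\sigma=4/3$ we have $\gamma=0$, and the bound in \eqref{mainbound} is independent of $\tau$. The Strang scheme with two linear half-steps is conjugate to \eqref{scheme} by $e^{i\tau\Delta/2}$, so its radial solutions scatter as well.

Our second theorem answers the question of convergence for rough data at the critical power.

\begin{theorem}\label{Main2}
Assume $d\geq1$, $\sigma=4/d$, and $\phi\in L^2(\R^d)$. Let $u$ and $(u_n)$ be the solutions of \eqref{NLS} and \eqref{scheme}. Then
\[
\lim_{\tau\to0}\ \sup_{n\geq0}\|u_n-u(n\tau)\|_2=0.
\]
For $\tau$ small, \eqref{scat} holds as $n\to+\infty$, and $\phi^\tau_+$ converges in $L^2$, as $\tau\to0$, to the scattering state of $u$.
\end{theorem}

Theorem \ref{Main2} is a perturbative consequence of the work of Dodson \cite{Do1,Do2,Do3}. Theorem \ref{Main1} is not perturbative, since at the length scale $\sqrt\tau$ the scheme need not resemble the equation. However, a solution of the scheme may also spread to lengths $\lambda\gg\sqrt\tau$. If $\sigma=4/3$ it then follows \eqref{NLS} with data of order one, so the theory of the equation has to be part of the proof. We use this theory as a black box for the degenerate scales, and a Morawetz inequality for the remaining scale, as Ionescu--Pausader--Staffilani \cite{IPS} did for the energy-critical equation on hyperbolic space.

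The ingredients of the proof of Theorem \ref{Main1} are the following.

\begin{enumerate}
\item Strichartz estimates in a sum space (Lemma \ref{Stri}). The failure of the usual estimates is confined to the diagonal of the $TT^\ast$ operator. This is harmless because the increment $(e^{-i\tau|z|^\sigma}-1)z$ grows only linearly in $z$.

\item An induction on the mass, as in Bourgain \cite{Bo}, Kenig--Merle \cite{KeMe}, and Tao--Visan--Zhang \cite{TVZ2}. The nonlinear step is not uniformly continuous on bounded sets of $L^2$, and waves with very different velocities may interact strongly in a single step. We therefore use no nonlinear profile decomposition, and minimize instead the mass modulo negligible free waves (Definition \ref{DefMin}).

\item The scattering theorem for the mass-critical equation (Theorem \ref{Dodson}). The radial case, due to Tao--Visan--Zhang \cite{TVZ}, suffices here.

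\item The Morawetz action of Lin--Strauss \cite{LiSt}, which increases under each half of the scheme. We truncate it in frequency, and control the errors by a substitute for the long-time Strichartz estimate of \cite{Do1} (Lemma \ref{longtime}).
\end{enumerate}

We do not prove Theorem \ref{Main1} (a) for non-radial data. Symmetry enters through the compactness statement in Lemma \ref{radial}, which is false without it.

Section \ref{prelim} contains the notation and the linear estimates. In Section \ref{mainproof} we reduce Theorem \ref{Main1} to two propositions. In Section \ref{Cont} we compare the scheme with the equation and prove Theorem \ref{Main2}. In Section \ref{Conc} we show that a counterexample to \eqref{mainbound} produces a precompact solution, and in Section \ref{Rigid} we exclude such solutions.

\section{Preliminaries}\label{prelim}

\subsection{The scheme with unit step}
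Throughout, $\sigma\geq4/d$, and constants may depend on $d$ and $\sigma$. We write
\[
q=2(d+2)/d,\qquad q'=2(d+2)/(d+4),\qquad U(t)=e^{it\Delta}.
\]
The change of variables $u_n(x)\mapsto\tau^{1/\sigma}u_n(\tau^{1/2}x)$ reduces \eqref{scheme} to the case $\tau=1$, that is
\begin{equation}\label{unit}
u_{n+1}=U(1)\K(u_n),\qquad \K(z)=e^{-i|z|^\sigma}z=z+N(z).
\end{equation}
Unless we say otherwise, a \emph{solution} is a sequence $(u_n)_{n\in\Z}$ in $L^2$ satisfying \eqref{unit}. A \emph{free wave} is a sequence $y_n=U(n)y_0$ with $y_0\in L^2$. If $u$ is a solution then so is its time reversal
\begin{equation}\label{reverse}
u'_n=\overline{\K(u_{-n})}=U(1)\overline{u_{1-n}},
\end{equation}
and $|u'_n|=|u_{-n}|$. Let
\[
H(z)=\min(|z|^{q-1},|z|),\qquad\Phi(z)=\min(|z|^q,|z|^2).
\]
Then $|N|\leq2H$ and $H^2+H^{q'}\leq2\Phi$. If $d=3$ we also have $H(z)\leq|z|^2$. The function $N$ is of class $C^1$, and for $|z|,|z'|\leq B$
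\begin{equation}\label{lip}
|N(z)-N(z')|\lesssim_B(|z|+|z'|)^{4/d}|z-z'|.
\end{equation}

For an interval $J\subseteq\Z$ we denote by $|J|$ its cardinality and by $L^p(J)$ the Lebesgue space on $J\times\R^d$. We let $J^+=J\cup(J+1)$ and
\begin{gather*}
X(J)=L^2(J)+L^q(J),\qquad X^\ast(J)=L^2(J)\cap L^{q'}(J),\\
S(u,J)=\sum_{n\in J}\int_{\R^d}\Phi(u_n)\,dx.
\end{gather*}
Since $\Phi(z+z')\lesssim|z|^2+|z'|^q$, for any sequence $u$ we have
\begin{equation}\label{SX}
\begin{split}
S(u,J)&\lesssim\|u\|_{X(J)}^2+\|u\|_{X(J)}^q,\\
\|H(u)\|_{L^2(J)}^2+\|H(u)\|_{L^{q'}(J)}^{q'}&\lesssim S(u,J).
\end{split}
\end{equation}
Each step contributes at most the mass of $u$ to $S$. If $y$ is a free wave and $u$ is a solution, then
\begin{equation}\label{pairing}
\langle u_{n+1},y_{n+1}\rangle-\langle u_n,y_n\rangle=\langle N(u_n),y_n\rangle.
\end{equation}

\subsection{Dispersive estimates}
We define the Duhamel operator
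\[
(DG)_n=\sum_{m<n}U(n-m)G_m .
\]
Thus $u_n=U(n-a)u_a+\big(D(\one_{[a,\infty)}N(u))\big)_n$ for any solution $u$ and $n\geq a$. It is important that the term $m=n$ is absent.

\begin{lemma}\label{Stri}
We have $\|DG\|_{L^q(\Z)}\lesssim\|G\|_{L^{q'}(\Z)}$, and
\[
\Big\|\sum_mU(-m)G_m\Big\|_2\lesssim\|G\|_{X^\ast(\Z)},\qquad\|U(n)f\|_{X(\Z)}\lesssim\|f\|_2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Stri}]
For $k\neq0$ we have $\|U(k)\|_{L^{q'}\to L^q}\lesssim|k|^{-2/q}$. The first bound follows from the discrete Hardy--Littlewood--Sobolev inequality. The second follows from the identity
\[
\Big\|\sum_mU(-m)G_m\Big\|_2^2=\|G\|_{L^2(\Z)}^2+2\Re\sum_n\langle(DG)_n,G_n\rangle,
\]
and the third is its dual.
\end{proof}

By Lemma \ref{Stri} and \eqref{SX}, if $u$ is a solution then
\begin{equation}\label{finiteS}
S(u,[0,\infty))<\infty\ \Longrightarrow\ U(-n)u_n\text{ converges in }L^2\text{ as }n\to\infty,
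\end{equation}
and similarly as $n\to-\infty$.

In Section \ref{Rigid} we need an endpoint estimate. For a function $\beta$ on $\Z\times\R^3$ let $\|\beta\|_\ast=\sup_n(\|\beta_n\|_3+\|\beta_n\|_\infty)$.

\begin{lemma}\label{Kato}
If $d=3$ then
\begin{align*}
\|\beta_nU(n)f\|_{L^2(\Z)}&\lesssim\|\beta\|_\ast\|f\|_2,\\
\|\beta D(\beta'G)\|_{L^2(\Z)}&\lesssim\|\beta\|_\ast\|\beta'\|_\ast\|G\|_{L^2(\Z)}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Kato}]
We use the abstract form of the theorem of Keel--Tao \cite[Theorem 10.1]{KeTa}, in the following case. Suppose that the operators $V(t):L^2\to B_0^\ast$ are uniformly bounded and $\|V(t)V(s)^\ast\|_{B_1\to B_1^\ast}\lesssim|t-s|^{-3/2}$. Let $B=(B_0,B_1)_{2/3,2}$. Then $f\mapsto V(t)f$ is bounded from $L^2$ to $L^2_tB^\ast$, and $F\mapsto\int_{s<t}V(t)V(s)^\ast F(s)\,ds$ is bounded from $L^2_tB$ to $L^2_tB^\ast$.

The hypotheses hold for $V(t)=U(\lfloor t\rfloor)$, $B_0=L^2$, $B_1=L^1\cap L^2$. Splitting a function according to the size of its modulus shows that the $K$-functionals satisfy
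\[
K(t,f;L^2,L^1\cap L^2)\lesssim K(t,f;L^2,L^1)+\min(1,t)\|f\|_2.
\]
Since $(L^2,L^1)_{2/3,2}=L^{6/5,2}\supseteq L^{6/5}$, we have $L^2\cap L^{6/5}\hookrightarrow B$. So multiplication by $\beta_n$ maps $L^2$ to $B$, and $B^\ast$ to $L^2$, with norm $\lesssim\|\beta\|_\ast$. Finally, if $F(s)=\beta'_mG_m$ for $s\in[m,m+1)$, then at a time $t\in[n,n+1)$ the retarded integral equals $(D(\beta'G))_n+(t-n)\beta'_nG_n$. The last term is bounded directly in $L^2$.
\end{proof}

\subsection{Some lemmas on radial functions}
In this subsection $d=3$, so $q=10/3$.

\begin{lemma}\label{radial}
Assume that the functions $F^k$ are radial, bounded in $L^1\cap L^2$, and converge weakly to $0$ in $L^2$. If $\delta>0$ and $\delta\leq|t_k|\leq1/\delta$, then $\|U(t_k)F^k\|_q\to0$. Moreover $\sum_{n\neq0}\|U(n)F^k\|_q^q\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{radial}]
For radial $F$,
\[
U(t)F(x)=(4\pi it)^{-3/2}\int e^{i(|x|^2+|y|^2)/4t}\,\frac{\sin(|x||y|/2t)}{|x||y|/2t}\,F(y)\,dy.
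\]
We may assume that $t_k$ converges. For fixed $x\neq0$ the kernel converges locally uniformly in $y$, and it tends to $0$ as $|y|\to\infty$, uniformly in $k$. Hence $U(t_k)F^k(x)\to0$. For any $r>0$ we also have
\[
|U(t_k)F^k(x)|\lesssim_\delta r^{3/2}\|F^k\|_2+(r|x|)^{-1}\|F^k\|_1,
\]
so these functions tend to $0$ at infinity uniformly in $k$. Thus they converge to $0$ in measure. They are bounded in $L^2\cap L^\infty$, and the first claim follows. The second follows by dominated convergence, since $\|U(n)F^k\|_q^q\lesssim n^{-2}$.
\end{proof}

The next lemma replaces the local smoothing effect.

\begin{lemma}\label{measure}
Assume $\tau_k\to0$, and that $f^k$ are radial and converge weakly to $0$ in $L^2$. Then for any $T\geq 1$ and $\alpha>0$
\[
\lim_{k\to\infty}\tau_k\sum_{0\leq n\leq T/\tau_k}\big|\{|U(n\tau_k)f^k|>\alpha\}\big|=0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{measure}]
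Let $F^k_n$ be the function $U(n\tau_k)f^k/|U(n\tau_k)f^k|$ restricted to the set in the statement. These functions lie in a bounded set $\mathcal B$ of radial functions in $L^1\cap L^2$. It suffices to show that
\begin{equation}\label{me1}
\Big\langle f^k,\tau_k\sum_nU(-n\tau_k)F_n^k\Big\rangle\to0.
\end{equation}
Let $\Pi_jF=\chi_j\cdot(\rho_j\ast(\chi_jF))$, where $\chi_j$ is a radial cutoff to the ball of radius $j$ and $\rho_j$ is a radial mollifier at scale $1/j$. The operators $\Pi_j$ are self-adjoint and compact on $L^2$, uniformly bounded on $L^1$ and $L^2$, and converge strongly to the identity. For fixed $j$ we have $\sup_{0\leq t\leq T}\|\Pi_jU(t)f^k\|_2\to0$, so \eqref{me1} holds with $\Pi_jF_n^k$ in place of $F_n^k$.

For any $F^j\in\mathcal B$ the sequence $(1-\Pi_j)F^j$ converges weakly to $0$. By Lemma \ref{radial}, for any $\delta>0$,
\[
\eps_j(\delta):=\sup_{F\in\mathcal B,\ \delta\leq|t|\leq T}\|U(t)(1-\Pi_j)F\|_q\to0\qquad\text{as }j\to\infty.
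\]
We expand the square and separate the pairs of times at distance less than $\delta$, to get
\[
\Big\|\tau_k\sum_nU(-n\tau_k)(1-\Pi_j)F_n^k\Big\|_2^2\lesssim_{\mathcal B}T(\delta+\tau_k)+T^2\eps_j(\delta).
\]
Letting $k\to\infty$, then $j\to\infty$, then $\delta\to0$ gives \eqref{me1}.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

We deduce Theorem \ref{Main1} from the following two propositions, in which $d=3$ and $\sigma\geq4/3$.

\begin{proposition}\label{compact}
Assume that, for some $M<\infty$, the quantity $S(u,\Z)$ is not bounded on the set of radial solutions of mass at most $M$. Then there is a nonzero solution $v$ such that $\{v_n:n\in\Z\}$ is precompact in $L^2$.
\end{proposition}

\begin{proposition}\label{rigid}
If $v$ is a solution and $\{v_n:n\in\Z\}$ is precompact in $L^2$, then $v=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main1}]
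The reduction to $\tau=1$ multiplies the mass by $\tau^\gamma$, and transforms the left-hand side of \eqref{mainbound} into $S(u,\Z)$. So part (b) is Proposition \ref{rigid}, and the two propositions together give \eqref{mainbound}. Finally, \eqref{scat} follows from \eqref{finiteS}.
\end{proof}

Proposition \ref{compact} is proved in Section \ref{Conc} and Proposition \ref{rigid} in Section \ref{Rigid}.

\section{Continuum approximations}\label{Cont}

We use the theorem of Dodson \cite{Do1,Do2,Do3} in the following form.

\begin{theorem}\label{Dodson}
Assume $d\geq1$, $\sigma=4/d$, and $\phi\in L^2(\R^d)$. Then \eqref{NLS} has a solution $u\in C(\R:L^2)\cap L^q(\R\times\R^d)$, which is unique in this class on every compact time interval containing $0$. The mass is conserved, and $U(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$.
\end{theorem}

\subsection{Limits of solutions at large scales}
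Let $d=3$. Given solutions $u^k$ and scales $\lambda_k\to\infty$, we define $\tau_k=\lambda_k^{-2}$, $[t]=\tau_k\lfloor t/\tau_k\rfloor$, and
\begin{equation}\label{rescaled}
w^k(t,x)=\lambda_k^{3/2}u^k_{\lfloor t/\tau_k\rfloor}(\lambda_kx),\qquad g^k(t)=U(-[t])w^k(t).
\end{equation}

\begin{lemma}\label{limit}
Assume that the solutions $u^k$ are radial, of bounded mass, and $\sup_kS(u^k,[0,T\lambda_k^2])<\infty$ for every $T$. Then, up to a subsequence, there are radial functions $g(t)\in L^2$, $t\geq0$, with the following properties.

(i) $g^k(t)\rightharpoonup g(t)$ in $L^2$ for every $t\geq0$.

(ii) $w^k\to w:=U(t)g(t)$ in measure on $[0,T]\times\R^3$, for every $T$.

(iii) $g(t)$ converges in $L^2$ as $t\to\infty$, and the limit is nonzero if $w\neq0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{limit}]
Let $G^k=\lambda_k^{7/2}N(\lambda_k^{-3/2}w^k)$. Then
\begin{equation}\label{li1}
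g^k(t)=g^k(0)+\int_0^{[t]}U(-[s])G^k(s)\,ds.
\end{equation}
By scaling and \eqref{SX}, for every $T$,
\begin{equation}\label{li2}
\sup_k\int_0^T\!\!\int_{\R^3}|G^k|^{q'}+\min(|w^k|^q,\lambda_k^2|w^k|^2)\,dxdt<\infty.
\end{equation}
Therefore $|\langle g^k(t)-g^k(s),\psi\rangle|\lesssim_{\psi,T}(|t-s|+\tau_k)^{1/q}$ for any Schwartz function $\psi$ and $s,t\in[0,T]$. This gives (i), by a diagonal argument.

To prove (ii), fix $T$ and $\alpha,\eta\in(0,1)$. We divide the integers in $[0,T\lambda_k^2]$ into $O_T(1/\eta)$ intervals $J$, each of which is either a single point or satisfies $S(u^k,J)\leq\eta$. By Lemma \ref{Stri}, $g^k$ varies by $O(\eta^{1/2})$ in $L^2$ over each rescaled interval. After passing to a subsequence, the rescaled endpoints converge to the points of a finite set. Let $[s,s']\subseteq[0,T]$ avoid this set. By weak lower semicontinuity, $g$ also varies by $O(\eta^{1/2})$ on $[s,s']$. Hence, for $t\in[s,s']$ and $k$ large,
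\[
\big\|w^k(t)-w(t)-U([t])(g^k(s)-g(s))\big\|_2\lesssim\eta^{1/2}.
\]
We apply Lemma \ref{measure} and Chebyshev's inequality on finitely many such intervals. On the remaining set of times, which can be taken arbitrarily small, we use the mass bound. It follows that the measure of $\{|w^k-w|>\alpha\}$ in $[0,T]\times\R^3$ has upper limit $O(T\eta\alpha^{-2})$. The argument applies to any subsequence and any $\eta$, which proves (ii).

We may now assume that $w^k\to w$ almost everywhere. By \eqref{li2} and Fatou's lemma, $w\in L^q([0,T]\times\R^3)$. As $\lambda\to\infty$,
\[
\lambda^{7/2}N(\lambda^{-3/2}z)\to-i\mu|z|^{4/3}z
\]
locally uniformly in $z$, where $\mu=1$ if $\sigma=4/3$ and $\mu=0$ if $\sigma>4/3$. Thus $G^k\rightharpoonup-i\mu|w|^{4/3}w$ in $L^{q'}([0,T]\times\R^3)$, and we can pass to the limit in \eqref{li1}. So $w$ satisfies the Duhamel formula for $(i\partial_t+\Delta)w=\mu|w|^{4/3}w$, and $w\in C([0,\infty):L^2)$ by the Strichartz estimates. Claim (iii) is trivial if $\mu=0$, and follows from Theorem \ref{Dodson} if $\mu=1$.
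\end{proof}

\subsection{Proof of Theorem \ref{Main2}}
In this subsection $d\geq1$ and $\sigma=4/d$. We first prove stability near bounded approximate solutions.

\begin{lemma}\label{stability}
For any $A\geq1$ there are $\eps_0(A)>0$ and $C(A)$ with the following property. Assume that $v_{n+1}=U(1)(\K(v_n)+e_n)$ for $n\geq0$, with $|v|\leq1$ and $\|v\|_{L^q([0,\infty))}\leq A$. If $u$ is a solution and
\[
\|u_0-v_0\|_2+\|e\|_{X^\ast([0,\infty))}\leq\eps\leq\eps_0(A),
\]
then $\sup_{n\geq0}\|u_n-v_n\|_2+\|u-v\|_{X([0,\infty))}\leq C(A)\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{stability}]
Let $w=u-v$ and $G=N(u)-N(v)$. Since $|v|\leq1$, we have $|G|\lesssim|v|^\sigma|w|+H(w)$. Indeed, this follows from \eqref{lip} where $|w|\leq1$, and from $|N(z)|\leq2|z|$ elsewhere. On any interval $J$ we have $\||v|^\sigma\|_{L^p(J)}^p\leq\|v\|_{L^q(J)}^q$ for $p\geq(d+2)/2$. By H\"older's inequality and \eqref{SX}, if $\|w\|_{X(J)}\leq1$ then
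\begin{equation}\label{st1}
\|G\|_{X^\ast(J)}\lesssim_A\|w\|_{X(J)}.
\end{equation}
If in addition $\|v\|_{L^q(J)}^q\leq\eta\leq1$, then
\begin{equation}\label{st2}
\|G\|_{L^{q'}(J)}\lesssim\eta^{1/(d+2)}\|w\|_{X(J)}+\|w\|_{X(J)}^{2/q'}.
\end{equation}

Fix a small $\eta=\eta(d)$. We divide $[0,\infty)$ into $O_A(1)$ intervals $[a,b]$, the last one infinite, such that $\|v\|_{L^q([a,b-1])}^q\leq\eta$. On one of them let $x_n=\|w\|_{X([a,n])}$ and $x_{a-1}=0$. By Lemma \ref{Stri} and \eqref{st2}, for $a\leq n\leq b$,
\[
x_n\lesssim\|w_a\|_2+\eps+\eta^{1/(d+2)}x_{n-1}+x_{n-1}^{2/q'}
\]
as long as $x_{n-1}\leq1$. Since $2/q'>1$, induction on $n$ gives $x_n\lesssim\|w_a\|_2+\eps$, provided that the right-hand side is small. Then \eqref{st1} and Lemma \ref{Stri} give $\|w_n\|_2\lesssim_A\|w_a\|_2+\eps$ for $a\leq n\leq b+1$. The lemma follows by iteration over the intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
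Let $F(z)=|z|^\sigma z$ and $\eps\in(0,1)$. By Theorem \ref{Dodson} we can choose a Schwartz function $\psi$ and $G\in C_0^\infty((0,\infty)\times\R^d)$ with
\[
\|\phi-\psi\|_2+\|F(u)-G\|_{L^{q'}([0,\infty)\times\R^d)}\leq\eps.
\]
We define
\begin{align*}
\widetilde u(t)&=U(t)\Big[\psi-i\int_0^tU(-s)G(s)\,ds\Big],\\
v_n&=U(n\tau)\Big[\psi-i\tau\sum_{0\leq m<n}U(-m\tau)G(m\tau)\Big].
\end{align*}
By the Strichartz estimates, $\|\widetilde u-u\|_{L^\infty_tL^2_x\cap L^q_{t,x}}\lesssim\eps$ on $[0,\infty)$. Hence $\|F(\widetilde u)-G\|_{L^{q'}_{t,x}}\lesssim_u\eps$. The two brackets range over a bounded set of Schwartz functions. At $t=n\tau$ their difference tends to $0$ in the Schwartz topology as $\tau\to0$, uniformly in $n$. Therefore, for $2\leq r\leq\infty$,
\begin{equation}\label{st3}
\begin{split}
\|\widetilde u(t)\|_r&\lesssim_{\psi,G}(1+t)^{-d(1/2-1/r)},\\
\|v_n-\widetilde u(n\tau)\|_r&\leq o(1)(1+n\tau)^{-d(1/2-1/r)}.
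\end{split}
\end{equation}

We have $v_{n+1}=U(\tau)(e^{-i\tau|v_n|^\sigma}v_n+e_n)$, where
\[
e_n=i\tau\big(F(v_n)-G(n\tau)\big)+O(\tau^2|v_n|^{1+2\sigma}).
\]
Let $\widehat v$ and $\widehat e$ be the corresponding sequences after the reduction to unit step. Using \eqref{st3} and the convergence of Riemann sums, as $\tau\to0$,
\begin{gather*}
\sup|\widehat v|=\tau^{d/4}\sup|v|\to0,\qquad\|\widehat v\|_{L^q}^q=\tau\sum_n\|v_n\|_q^q\to\|\widetilde u\|_{L^q_{t,x}}^q,\\
\|\widehat e\|_{L^{q'}}^{q'}=\tau\sum_n\|e_n/\tau\|_{q'}^{q'}\to\|F(\widetilde u)-G\|_{L^{q'}_{t,x}}^{q'},\\
\|\widehat e\|_{L^2}^2=\sum_n\|e_n\|_2^2\lesssim_{\psi,G}\tau.
\end{gather*}
If $\eps$ is small, Lemma \ref{stability} applies for all small $\tau$, with $A$ depending only on $u$. Thus
\[
\limsup_{\tau\to0}\sup_{n\geq0}\|u_n-u(n\tau)\|_2\lesssim_u\eps,
\]
which proves the first claim. The lemma also shows that the rescaled solution belongs to $X([0,\infty))$, so $\phi^\tau_+$ exists by \eqref{SX} and \eqref{finiteS}. Its distance to the scattering state of $u$ is at most $\sup_{n\geq0}\|u_n-u(n\tau)\|_2$.
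\end{proof}

\section{Concentration and minimal sequences}\label{Conc}

In this section we prove Proposition \ref{compact}. We have $d=3$ and $q=10/3$. We fix $M$ as in the proposition, and allow all constants to depend on it.

\subsection{Concentration on a level set}
The first lemma does not use symmetry.

\begin{lemma}\label{bubble}
There are $A\geq1$ and $c>0$ with the following property. Assume that $u$ is a solution of mass at most $M$, and $J$ is a finite interval with $A\leq S(u,J)\leq A+M$. Then there are $\lambda\geq1$ and an interval $J'\subseteq J$ such that
\begin{equation}\label{bub}
|J'|\leq\lambda^2/c,\qquad\sum_{n\in J'}\big|\{|u_n|\geq\lambda^{-3/2}\}\big|\geq c\lambda^5.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{bubble}]
Let $G=\one_JN(u)$. On $J$ the sequence $u-DG$ is a free wave, so it is bounded in $X(J)$ by Lemma \ref{Stri}. In view of \eqref{SX}, we can fix $A$ so large that $S(u,J)\geq A$ implies $\|DG\|_{L^q(\Z)}\geq1$.

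Let $\alpha_l=2^{-3l/4}$. We partition the set where $u\neq0$ in $J\times\R^3$ into $E_0=\{|u|\geq1\}$ and $E_l=\{\alpha_l\leq|u|<\alpha_{l-1}\}$, $l\geq1$. Let $G^l=\one_{E_l}G$ and let $s_l$ be the integral of $\Phi(u)$ over $E_l$. Then $\sum_ls_l\lesssim1$, and $\|G^l\|_{X^\ast}^2\lesssim s_l$. For $j\geq0$ let $D_j$ be the part of $D$ where $2^j\leq n-m<2^{j+1}$. We apply Lemma \ref{Stri} for each $n$, and note that each $m$ occurs for $2^j$ values of $n$. Since $2/q'>1$, this gives
\begin{equation}\label{bu1}
\|D_jG^l\|_{L^2(\Z)}^2\lesssim2^j\|G^l\|_{X^\ast}^2\lesssim2^js_l.
\end{equation}
By the dispersive estimate,
\begin{equation}\label{bu2}
\|D_jG^l\|_{L^\infty(\Z)}\lesssim2^{-3j/4}b_{j,l},\qquad b_{j,l}:=2^{-3j/4}\sup_{|J'|\leq2^j}\|G^l\|_{L^1(J')},
\end{equation}
where the supremum is over intervals $J'\subseteq J$. On $E_l$ we have both $|G|\lesssim\alpha_l^{1/3}|u|^2$ and $|G|\lesssim\alpha_l^{-1}\Phi(u)$. Hence
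\begin{equation}\label{bu3}
b_{j,l}\lesssim\min\big(2^{(j-l)/4},2^{-3(j-l)/4}\big).
\end{equation}

For $i\in\Z$ let $b_i=\sup_{j-l=i}b_{j,l}$ and $h_i^2=\sum_{j-l=i}2^{-j}|D_jG^l|^2$. By \eqref{bu1}, $\|h_i\|_{L^2(\Z)}\lesssim1$. As in Hedberg's inequality \cite{He}, \eqref{bu2} gives the pointwise bound
\[
\Big|\sum_{j-l=i}D_jG^l\Big|\lesssim\sum_j\min\big(2^{-3j/4}b_i,2^{j/2}h_i\big)\lesssim b_i^{2/5}h_i^{3/5}.
\]
Taking $L^{10/3}$ norms and summing over $i$, we obtain $1\lesssim\sum_ib_i^{2/5}$. By \eqref{bu3} there are $j,l$ with $|j-l|\lesssim1$ and $b_{j,l}\gtrsim1$.

Let $\lambda=2^{l/2}$, so that $\alpha_l=\lambda^{-3/2}$. We have found an interval $J'$ with $|J'|\lesssim\lambda^2$ and $\|G^l\|_{L^1(J')}\gtrsim\lambda^{3/2}$. If $l\geq1$ then $|G^l|\lesssim\lambda^{-7/2}\one_{E_l}$, and \eqref{bub} follows. If $l=0$ then $|G^0|\leq2|u|\one_{E_0}$, and \eqref{bub} follows from the Cauchy--Schwarz inequality.
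\end{proof}

An interval $J$ as in Lemma \ref{bubble} will be called a \emph{block} of $u$. For each block we fix a choice of $\lambda$ and $J'$, and call $\lambda$ the \emph{scale} of the block. Chebyshev's inequality and \eqref{bub} show that
\begin{equation}\label{length}
|J|\geq c\lambda^2/M.
\end{equation}
If the scale is at most $L$ then, by \eqref{bub} again,
\begin{equation}\label{active}
\big|\{|u_n|\geq L^{-3/2}\}\big|\geq c^2\qquad\text{for some }n\in J.
\end{equation}
Since each step contributes at most $M$ to $S$, any finite interval can be divided into consecutive blocks and one remaining interval on which $S<A$.

\subsection{Minimal sequences}

\begin{definition}\label{DefMin}
A sequence $(u^k,z^k,J_k)$ is \emph{admissible} if the $u^k$ are radial solutions of mass at most $M$, the $z^k$ are radial free waves, the $J_k$ are finite intervals, and
\[
S(u^k,J_k)\to\infty,\qquad\|z^k\|_{X(J_k)}\to0.
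\]
Its \emph{level} is $\limsup_k\max_{n\in J_k^+}\|u^k_n-z^k_n\|_2^2$. We let $m_c$ be the infimum of the levels of all admissible sequences, and call an admissible sequence \emph{minimal} if its level is $m_c$.
\end{definition}

By the hypothesis of Proposition \ref{compact} there is an admissible sequence with $z^k=0$, so $m_c\leq M$. A diagonal argument shows that minimal sequences exist. A sequence remains minimal if we pass to a subsequence, translate the times, or replace $J_k$ by subintervals on which $S$ still tends to infinity. It also remains minimal under the time reversal \eqref{reverse}, with $z^k_n$ and $J_k$ replaced by $\overline{z^k_{-n}}$ and $-J_k$.

\begin{lemma}\label{nowaste}
Assume that $(u^k,z^k,J_k)$ is minimal, and that $y^k$ are radial free waves, bounded in $L^2$, with $\|y^k\|_{X(J_k)}\to0$. Then for any $n_k\in J_k^+$
\[
\lim_{k\to\infty}\langle u^k_{n_k}-z^k_{n_k},y^k_{n_k}\rangle=0.
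\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{nowaste}]
Otherwise, after passing to a subsequence and multiplying $y^k$ by a phase, the inner product is real and at least some $\delta>0$. We choose intervals $I_k\subseteq J_k$ with $n_k\in I_k^+$, such that $S(u^k,I_k)\to\infty$ so slowly that $S(u^k,I_k)\|y^k\|_{X(J_k)}\to0$. By \eqref{pairing} and \eqref{SX},
\[
\Re\langle u^k_n-z^k_n,y^k_n\rangle\geq\delta-o(1)\qquad\text{for all }n\in I_k^+.
\]
For $\theta>0$ the sequence $(u^k,z^k+\theta y^k,I_k)$ is admissible, with level at most $m_c-2\theta\delta+\theta^2\sup_k\|y^k_0\|_2^2$. This is less than $m_c$ if $\theta$ is small, a contradiction.
\end{proof}

We show next that a minimal sequence cannot remain at large scales.

\begin{lemma}\label{large}
Assume that $(u^k,z^k,J_k)$ is minimal and that $J_k$ is a union of consecutive blocks of $u^k$. Let $\lambda_k$ be the smallest of their scales. Then the sequence $\lambda_k$ is bounded.
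\end{lemma}

\begin{proof}[Proof of Lemma \ref{large}]
Assume that $\lambda_k\to\infty$ along a subsequence, and select a block of scale $\lambda_k$. By time reversal we may assume that the number of blocks to its right tends to infinity. By translation we may assume that its subinterval $J'$ begins at $0$. In view of \eqref{length} and the choice of $\lambda_k$, for any $T\geq1$ and $k$ large,
\begin{equation}\label{la1}
[0,T\lambda_k^2]\cap\Z\subseteq J_k,\qquad S(u^k,[0,T\lambda_k^2])\lesssim T.
\end{equation}
So Lemma \ref{limit} applies. By \eqref{bub}, the set $\{|w^k|\geq1\}$ has measure at least $c$ in $[0,1/c]\times\R^3$. Hence $w\neq0$, and $g(t)\to g_+\neq0$ as $t\to\infty$.

Let $\psi$ be a radial Schwartz function with $\langle g_+,\psi\rangle\neq0$, and define the free waves
\[
y^k_n=U(n)\big[\lambda_k^{-3/2}\psi(\cdot/\lambda_k)\big].
\]
Then $\langle u^k_n,y^k_n\rangle=\langle g^k(n\tau_k),\psi\rangle$. The inner product $\langle z^k_n,y^k_n\rangle$ does not depend on $n$. Averaging over $0\leq n\leq\lambda_k^2$, we find that
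\[
|\langle z^k_n,y^k_n\rangle|\lesssim\lambda_k^{-2}\|z^k\|_{X(J_k)}\|y^k\|_{X^\ast([0,\lambda_k^2])}\lesssim_\psi\|z^k\|_{X(J_k)}\to0.
\]
By the dispersive estimate, $\|y^k\|^q_{L^q([T\lambda_k^2/2,\infty))}\lesssim_\psi1/T$ for $T\geq1$.

Let $n_k=\lfloor T_k\lambda_k^2\rfloor$ and $I_k=J_k\cap[n_k,\infty)$, where $T_k\to\infty$. If $T_k$ grows slowly enough, then $S(u^k,I_k)\to\infty$ by \eqref{la1}, and $\langle g^k(T_k),\psi\rangle\to\langle g_+,\psi\rangle$. Thus $\|y^k\|_{X(I_k)}\to0$, while
\[
\langle u^k_{n_k}-z^k_{n_k},y^k_{n_k}\rangle\to\langle g_+,\psi\rangle\neq0.
\]
This contradicts Lemma \ref{nowaste}.
\end{proof}

At unit scale, minimality gives compactness.

\begin{lemma}\label{unitlimit}
Assume that $(u^k,z^k,[a_k,b_k])$ is minimal, $a_k\leq0\leq b_k$, and both $S(u^k,[a_k,0])$ and $S(u^k,[0,b_k])$ tend to infinity. Then, up to a subsequence, there is a radial solution $v$ such that $u^k_n\to v_n$ weakly in $L^2$ and in measure, for every $n\in\Z$. If $v\neq0$ then
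\begin{equation}\label{un1}
S(v,(-\infty,0])=S(v,[0,\infty))=\infty,\qquad\|v_0\|_2^2=m_c.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{unitlimit}]
We have $a_k\to-\infty$ and $b_k\to\infty$. For each $n$ the functions $z^k_n$ are bounded in $L^2$ and tend to $0$ in $L^2+L^q$, hence weakly in $L^2$. After passing to a subsequence, $u^k_n\rightharpoonup v_n$ for every $n$. It follows that $\|v_n\|_2^2\leq m_c$.

Fix $n$ and $\alpha>0$. Let $E^k=\{|u^k_n-v_n|>\alpha\}$ and $F^k=\one_{E^k}(u^k_n-v_n)$. These functions are radial and bounded in $L^1\cap L^2$. Let $F\in L^1\cap L^2$ be their weak limit along any subsequence, and let $y^k$ be the free wave with $y^k_n=F^k-F$. By Lemma \ref{radial}, $\|y^k\|_{X([a_k,n-1])}\to0$. We apply Lemma \ref{nowaste} on $[a_k,n-1]$, and observe that $\langle z^k_n,y^k_n\rangle\to0$ because $y^k_n$ is bounded in $L^2\cap L^{q'}$. Thus
\[
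\alpha^2|E^k|\leq\langle u^k_n-v_n,F^k\rangle=\langle u^k_n,y^k_n\rangle+o(1)\to0.
\]
So $u^k_n\to v_n$ in measure. Then $\K(u^k_n)\rightharpoonup\K(v_n)$ in $L^2$, and $v$ is a solution.

We claim that
\begin{equation}\label{un2}
U(-n)v_n\rightharpoonup0\qquad\text{as }n\to\pm\infty.
\end{equation}
Suppose that $|\langle v_{n_j},U(n_j)\psi\rangle|\geq\delta>0$ for some radial $\psi\in L^2$ and $n_j\to+\infty$. We choose an increasing sequence $k=k(j)$ such that
\[
|\langle u^k_{n_j}-z^k_{n_j},U(n_j)\psi\rangle|\geq\delta/2,\qquad S(u^k,[n_j,b_k])\geq j.
\]
For a Schwartz function $\psi$, which we may assume by density, $\|U(n)\psi\|_{X([n_j,\infty))}\to0$. This contradicts Lemma \ref{nowaste}. The case $n_j\to-\infty$ is the same.

If $S(v,\cdot)$ is finite on one of the half-lines, then \eqref{finiteS}, \eqref{un2} and the conservation of mass give $v=0$. So if $v\neq0$ then $(v,0,[-k,k])$ is admissible, and therefore $\|v_0\|_2^2\geq m_c$. This proves \eqref{un1}.
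\end{proof}

\subsection{Proof of Proposition \ref{compact}}
Let $(u^k,z^k,J_k)$ be minimal. After shrinking $J_k$, we may assume that it consists of $3r_k$ consecutive blocks, with $r_k\to\infty$. By Lemma \ref{large}, one of the middle $r_k$ blocks has bounded scale. We translate time so that \eqref{active} holds at $n=0$, and apply Lemma \ref{unitlimit}. Because of the convergence in measure, the limit $v$ is nonzero. So it satisfies \eqref{un1}.

We partition $\Z$ into consecutive blocks of $v$. Any sequence $(v,0,I_k)$ with $S(v,I_k)\to\infty$ is minimal. By Lemma \ref{large} there is an integer $L$ such that among any $L$ consecutive blocks, one has scale at most $L$.

Let $n_k$ be any sequence of integers. Using \eqref{active}, we find $n_k'\geq n_k$ such that
\begin{equation}\label{co1}
\big|\{|v_{n'_k}|\geq L^{-3/2}\}\big|\geq c^2,\qquad S(v,[n_k,n_k'])\leq(L+1)(A+M).
\end{equation}
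We apply Lemma \ref{unitlimit} to the translates $(v_{n+n_k'})_n$, with $z^k=0$, on sufficiently long intervals. By \eqref{co1} the limit $v'$ is nonzero. Hence it has the same mass $m_c$ as $v$, and $v_{n+n_k'}\to v'_n$ strongly in $L^2$ for each $n$. Since $S(v',(-\infty,0])=\infty$, the second bound in \eqref{co1} shows that $n_k'-n_k$ is bounded along this subsequence. So $v_{n_k}$ has a convergent subsequence, and the proposition is proved.\qed

\section{Proof of Proposition \ref{rigid}}\label{Rigid}

Assume that $v$ is a nonzero solution and that $\{v_n\}$ is precompact in $L^2(\R^3)$. All constants in this section may depend on $v$. We write $\delta_hf=f(\cdot+h)-f$.

\subsection{Pointwise bounds}
By precompactness, $U(n-m)v_m\rightharpoonup0$ as $m\to-\infty$. As in \cite{TVZ2}, this gives a Duhamel formula with no linear term,
\[
v_n=\sum_{k\geq1}U(k)N(v_{n-k}).
\]
Since $|N(z)|\leq2|z|^2$, the map $N:L^2\to L^1$ is continuous, and $\{N(v_n)\}$ is precompact in $L^1$. The operator $U(k)$ maps $L^1$ to the continuous functions vanishing at infinity, with norm $\lesssim k^{-3/2}$. Therefore
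\begin{equation}\label{bounded}
\sup_n\|v_n\|_\infty<\infty,\qquad\lim_{R\to\infty}\sup_n\sup_{|x|\geq R}|v_n(x)|=0.
\end{equation}
For $|h|\leq1$ let $\beta^h_n=(|v_n|+|v_n(\cdot+h)|)^{2/3}$. By \eqref{bounded} and precompactness, uniformly in $|h|\leq1$,
\begin{equation}\label{weights}
\|\beta^h\|_\ast\lesssim1,\qquad\lim_{R\to\infty}\|\one_{\{|x|>R\}}\beta^h\|_\ast=0.
\end{equation}
By \eqref{lip}, $|\delta_hN(v)|\lesssim(\beta^h)^2|\delta_hv|$.

\subsection{A long-time estimate for differences}

\begin{lemma}\label{longtime}
For $|h|\leq1$ and $T\geq1$,
\[
\|\beta^h\delta_hv\|_{L^2([0,T])}^2\lesssim\|\delta_hv_0\|_2^2+T|h|^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{longtime}]
Let $\beta=\beta^h$, $W=\|\beta\delta_hv\|_{L^2([0,T])}<\infty$, and $G=\one_{[0,T]}\delta_hN(v)$. For $0\leq n\leq T$ we have $\delta_hv_n=U(n)\delta_hv_0+(DG)_n$. By Lemma \ref{Kato}, the first term contributes $O(\|\delta_hv_0\|_2)$ to $W$.

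Let $B$ be the ball $\{|x|\leq R\}$, and let $\chi\in C_0^\infty(\R^3)$ take values in $[0,1]$ and equal $1$ on $B$. We decompose
\[
\beta DG=(1-\one_B)\beta DG+\one_B\beta D((1-\chi)G)+\one_B\beta D(\chi G).
\]
Since $|G|\lesssim\beta\cdot\beta|\delta_hv|$, Lemma \ref{Kato} and \eqref{weights} allow us to fix $R$ so that the first two terms have total norm at most $W/2$ in $L^2([0,T])$.

For the last term, let $\Gamma_k(x)=(4\pi ik)^{-3/2}e^{i|x|^2/4k}$. If $x\in B$ and $k\geq1$, the function $y\mapsto\Gamma_k(x-y)\chi(y)$ has Lipschitz constant $O(k^{-3/2})$. Moving the difference onto this function, we get
\[
\big|U(k)(\chi\,\delta_hN(v_m))(x)\big|\lesssim|h|k^{-3/2}\|N(v_m)\|_1\lesssim|h|k^{-3/2}.
\]
Hence $|D(\chi G)|\lesssim|h|$ on $B$, and the last term contributes $O(T^{1/2}|h|)$.
\end{proof}

\subsection{The Morawetz inequality}
Let $a(x)=(1+|x|^2)^{1/2}$. This function is convex, $0<\Delta a\leq3$, and $-\Delta^2a=15a^{-7}$. For $f\in H^1(\R^3)$ we define
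\[
\M(f)=\Im\int_{\R^3}\overline f\,\nabla a\cdot\nabla f\,dx.
\]
If $f(t)$ is a smooth and decaying solution of the linear equation, then
\[
\frac{d}{dt}\M(f)=2\Re\int\partial_j\partial_la\,\partial_jf\,\partial_l\overline f\,dx-\frac12\int\Delta^2a\,|f|^2\,dx\geq0.
\]
By density,
\begin{equation}\label{mor1}
\M(U(1)f)\geq\M(f)\qquad\text{for all }f\in H^1.
\end{equation}
If $f\in H^1\cap L^\infty$ then $\K(f)\in H^1$, and
\begin{equation}\label{mor2}
\M(\K(f))-\M(f)=-\int|f|^2\,\nabla a\cdot\nabla|f|^\sigma\,dx=\frac{\sigma}{\sigma+2}\int\Delta a\,|f|^{\sigma+2}\,dx.
\end{equation}

Let $\kappa$ be a large integer. Let $\rho$ be a smooth probability density supported in the unit ball, $\rho_\kappa=\kappa^3\rho(\kappa\,\cdot)$, and $f_n=\rho_\kappa\ast v_n$. By precompactness,
\[
\eps_\kappa:=\sup_{n\in\Z,\ |h|\leq1/\kappa}\|\delta_hv_n\|_2\to0\qquad\text{as }\kappa\to\infty.
\]
We have $\|f_n-v_n\|_2\leq\eps_\kappa$ and $|\M(f_n)|\lesssim\|\nabla f_n\|_2\lesssim\kappa\eps_\kappa$. Using precompactness again, for $\kappa$ large all the functions $f_n$ have mass at least $\|v_0\|_2^2/2$ in a fixed ball. By \eqref{mor2} and H\"older's inequality there is $c_0>0$, independent of $n$ and of large $\kappa$, such that
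\begin{equation}\label{mor3}
\M(\K(f_n))\geq\M(f_n)+c_0.
\end{equation}

The mollified solution satisfies
\begin{equation}\label{mor4}
f_{n+1}=U(1)(\K(f_n)+e_n),\qquad e_n=\rho_\kappa\ast N(v_n)-N(f_n).
\end{equation}
To estimate the error we omit the index $n$, write $\avg$ for the average over $|h|\leq1/\kappa$, and define
\[
A_1=\avg|\delta_hv|,\qquad A_2=\avg\big[(\beta^h)^2|\delta_hv|\big],\qquad Q=\avg\big[(\beta^h)^2|\delta_hv|^2\big].
\]
Since $(\beta^h)^2\approx|v|^{4/3}+|\delta_hv|^{4/3}$ is bounded, H\"older's inequality gives
\[
(|v|+A_1)^{4/3}A_1\lesssim A_2\lesssim A_1,\qquad A_1A_2\lesssim Q.
\]
Since $\int\rho_\kappa=1$ and $\int\nabla\rho_\kappa=0$,
\begin{align*}
|f-v|+\kappa^{-1}|\nabla f|&\lesssim A_1,\\
|\rho_\kappa\ast N(v)-N(v)|+\kappa^{-1}|\nabla(\rho_\kappa\ast N(v))|&\lesssim A_2.
\end{align*}
By \eqref{lip} we also have $|N(f)-N(v)|+\kappa^{-1}|\nabla N(f)|\lesssim A_2$. Hence
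\[
|e|+\kappa^{-1}|\nabla e|\lesssim A_2,\qquad|\nabla\K(f)|\lesssim\kappa A_1.
\]
An integration by parts gives
\[
\M(\K(f)+e)-\M(\K(f))=\M(e)+\Im\int\overline e\,\big(2\nabla a\cdot\nabla\K(f)+\Delta a\,\K(f)\big)\,dx.
\]
Using $A_2^2\lesssim A_1A_2\lesssim Q$, we conclude that
\begin{equation}\label{mor5}
|\M(\K(f_n)+e_n)-\M(\K(f_n))|\lesssim\kappa\|Q_n\|_1+\|Q_n\|_1^{1/2}.
\end{equation}

By Lemma \ref{longtime} with $T=\kappa$, we have $\sum_{0\leq n<\kappa}\|Q_n\|_1\lesssim\eps_\kappa^2+\kappa^{-1}$. We combine \eqref{mor1}, \eqref{mor3}, \eqref{mor4} and \eqref{mor5}, and sum over $0\leq n<\kappa$. The result is
\[
c_0\kappa\lesssim\kappa\eps_\kappa+\kappa(\eps_\kappa^2+\kappa^{-1})+\kappa^{1/2}(\eps_\kappa^2+\kappa^{-1})^{1/2}.
\]
This is false for $\kappa$ large. Therefore $v=0$, which proves Proposition \ref{rigid}.\qed

\begin{thebibliography}{99}

\bibitem{BBD} C. Besse, B. Bid\'egaray, and S. Descombes, Order estimates in time of splitting methods for the nonlinear Schr\"odinger equation, SIAM J. Numer. Anal. {\bf40} (2002), 26--40.

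\bibitem{Bo} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, J. Amer. Math. Soc. {\bf12} (1999), 145--171.

\bibitem{CaSu} R. Carles and C. Su, Scattering and uniform in time error estimates for splitting method in NLS, Found. Comput. Math. {\bf24} (2024).

\bibitem{CKK} H. J. Choi, S. Kim, and Y. Koh, Time splitting method for nonlinear Schr\"odinger equation with rough initial data in $L^2$, J. Differential Equations (2025).

\bibitem{ChKo} W. Choi and Y. Koh, On the splitting method for the nonlinear Schr\"odinger equation with initial data in $H^1$, Discrete Contin. Dyn. Syst. {\bf41} (2021).

\bibitem{Do1} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\geq3$, J. Amer. Math. Soc. {\bf25} (2012), 429--463.

\bibitem{Do2} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$, Duke Math. J. {\bf165} (2016), 3435--3516.

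\bibitem{Do3} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$ critical, nonlinear Schr\"odinger equation when $d=1$, Amer. J. Math. {\bf138} (2016), 531--569.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. {\bf36} (1972), 505--510.

\bibitem{Ig} L. I. Ignat, A splitting method for the nonlinear Schr\"odinger equation, J. Differential Equations {\bf250} (2011), 3022--3046.

\bibitem{IgZu} L. I. Ignat and E. Zuazua, Numerical dispersive schemes for the nonlinear Schr\"odinger equation, SIAM J. Numer. Anal. {\bf47} (2009), 1366--1390.

\bibitem{IPS} A. D. Ionescu, B. Pausader, and G. Staffilani, On the global well-posedness of energy-critical Schr\"odinger equations in curved spaces, Anal. PDE {\bf5} (2012), 705--746.

\bibitem{KeTa} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. {\bf120} (1998), 955--980.

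\bibitem{KeMe} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, Invent. Math. {\bf166} (2006), 645--675.

\bibitem{LiSt} J.-E. Lin and W. A. Strauss, Decay and scattering of solutions of a nonlinear Schr\"odinger equation, J. Funct. Anal. {\bf30} (1978), 245--263.

\bibitem{Lu} C. Lubich, On splitting methods for Schr\"odinger--Poisson and cubic nonlinear Schr\"odinger equations, Math. Comp. {\bf77} (2008), 2141--2153.

\bibitem{TVZ} T. Tao, M. Visan, and X. Zhang, Global well-posedness and scattering for the defocusing mass-critical nonlinear Schr\"odinger equation for radial data in high dimensions, Duke Math. J. {\bf140} (2007), 165--202.

\bibitem{TVZ2} T. Tao, M. Visan, and X. Zhang, Minimal-mass blowup solutions of the mass-critical NLS, Forum Math. {\bf20} (2008), 881--919.

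\bibitem{WeHe} J. A. C. Weideman and B. M. Herbst, Split-step methods for the solution of the nonlinear Schr\"odinger equation, SIAM J. Numer. Anal. {\bf23} (1986), 485--507.

\end{thebibliography}
\end{document}
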